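\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\begin{document}
\title{Extremal divisors and symplectic equivalence of $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ and $Y$ be compact K\"ahler manifolds. They are called {\it
symplectically equivalent} when some diffeomorphism $\psi:X\cong Y$ pulls a
K\"ahler form of $Y$ back to a form which can be joined to a K\"ahler form of
$X$ by a path of symplectic forms. Such a $\psi$ identifies the Chern classes
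and the Gromov-Witten invariants of $X$ and $Y$. One may ask whether it
preserves the following two properties.

\begin{Defi} A compact K\"ahler manifold is uniruled if it is covered by
rational curves. It is rationally connected if any two of its points lie on a
connected finite union of rational curves.
\end{Defi}

For the first property, the answer was given by Koll\'ar \cite{kollar} and Ruan
\cite{ruan}.

\begin{theo}\label{kr} Uniruledness is preserved by symplectic equivalence.
\end{theo}

\begin{conj}\label{conj} {\rm (Koll\'ar \cite{kollar})} The same holds for
rational connectedness.
\end{conj}

The purpose of this note is to give a short proof of the following theorem of
Voisin \cite[Theorem 0.8]{voisin}. Recall that Fano manifolds are rationally
connected (\cite{campana}, \cite{kmm}).

\begin{theo}\label{main} Let $X$ be a compact K\"ahler $3$-fold which is
\begin{enumerate}
\item either Fano,
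\item or rationally connected with $b_2(X)\leq 2$.
\end{enumerate}
Then every compact K\"ahler $3$-fold $Y$ symplectically equivalent to $X$ is
rationally connected.
\end{theo}

A counterexample $Y$ would be birationally fibered in rational curves over a
surface. Voisin's proof transports this fibration to $X$, reduces to the case
where it is a morphism, and then constructs nonzero invariants of $X$, possibly
of higher genus. The later proofs yield more general statements. Tian
\cite{tian} settled Conjecture \ref{conj} in dimension $3$, using weak
factorization and the degeneration formula. Under the hypotheses of Theorem
\ref{main} he also found a nonzero invariant with two point insertions, relying
in the Fano case on work of Mori and Mukai. Wu and Zhou \cite{wuzhou} extended
this to all rationally connected $3$-folds by means of Iritani's blow-up
theorem. Finally, Wu \cite{wu} treated Fano manifolds of any dimension, by
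proving the positivity of certain descendant invariants through an estimate of
the contributions of reducible curves.

In the proof below the fibration is never transported to $X$, and no reducible
curve has to be counted. We keep only the homology class of the fiber, and
intersect it with divisors of $X$.

\begin{prop}\label{key} Let $X$ be a rationally connected $3$-fold,
symplectically equivalent to a compact K\"ahler $3$-fold $Y$ which is not
rationally connected. Then there is a nonzero class $[F]\in H_2(X,\QQ)$ such
that $D\cdot F=0$ in the following two cases:
\begin{enumerate}
\item[(a)] $D$ is the pull-back of a Cartier divisor by a morphism
$\pi:X\rightarrow X'$ onto a projective variety of dimension $<3$, with
uniruled general fiber.
\item[(b)] $D$ is the exceptional divisor of a birational Mori contraction of
$X$.
\end{enumerate}
\end{prop}

On a Fano $3$-fold with $b_2\geq2$, every extremal ray of the cone of effective
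divisors is of type (a) or (b). These rays span $H^2$, so the class $[F]$
cannot exist. When $b_2\leq 2$, we show that $Y$ is a conic bundle over a simply
connected surface with $b_2=1$, and such a surface is $\PP^2$ by a theorem of
Yau. Remark \ref{noyau} replaces this last theorem by an elementary count, for
the reader who prefers to avoid it.

\begin{rema}{\rm The reduction made in section \ref{sec1} is Voisin's, and so is
the idea of testing the fiber class against a Mori contraction, which she uses
when $b_2=2$ \cite[Proposition 2.1]{voisin}. Lemma \ref{fib} is the argument of
Koll\'ar and Ruan in relative form, and Lemma \ref{div} goes back to Ruan
\cite{ruanray}. The description of the effective cone of a Fano $3$-fold is
found, in dual form, in work of Barkowski \cite{bark}. We include proofs of all
of these. Our contribution is the use of this cone to conclude in the Fano case,
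and the treatment of the case $b_2\leq2$ on $Y$ alone.}
\end{rema}

We construct the class $[F]$ in section \ref{sec1}, prove Proposition \ref{key}
in section \ref{sec2}, and prove Theorem \ref{main} in section \ref{sec3}.

\section{Study of the fiber class of $Y$}\label{sec1}

From now on $X$ and $Y$ are as in Proposition \ref{key}, and we identify their
cohomology by $\psi$. Being rationally connected, $X$ is projective and simply
connected, with $H^i(X,\OO_X)=0$ for $i>0$ (cf. \cite{campana},
\cite[Corollary 4.18]{debarre}). Hence $Y$ is simply connected, and it is
uniruled by Theorem \ref{kr}, so that $h^{0,1}(Y)=h^{0,3}(Y)=0$. Since
$$\chi(\OO_Y)=\frac{c_1c_2}{24}=\chi(\OO_X)=1,$$
we also get $h^{0,2}(Y)=0$. Thus $Y$ is projective too, and on both $3$-folds
the group $H^2(\,\cdot\,,\QQ)$ is spanned by divisors.

Let $\phi:Y\dashrightarrow\Sigma$ be the maximal rationally connected fibration
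(\cite{campana}, \cite[IV.5]{kollarbook}). It restricts to a proper morphism
between dense open sets, its general fiber is smooth and rationally connected,
and a very general fiber $F$ has the following property:
\begin{equation}\label{mrc}
\mbox{every rational curve of $Y$ which meets $F$ is contained in $F$.}
\end{equation}
Moreover $\Sigma$ is not uniruled \cite{ghs}. As $Y$ is uniruled but not
rationally connected, $\Sigma$ has dimension $1$ or $2$. It is not a curve of
positive genus, because $b_1(Y)=0$. So $\Sigma$ is a surface and $F\cong\PP^1$.

Let $H\subset Y$ be the closure of the inverse image of a general hyperplane
section of $\Sigma$. This nonzero effective divisor does not meet $F$, and so
\begin{equation}\label{H}
H\cdot F=0,\qquad |H|\ \mbox{has no fixed component.}
\end{equation}
In particular $b_2(X)=b_2(Y)\geq2$.

For $0\neq\beta\in H_2(X,\QQ)=H^4(X,\QQ)$, let $GW_\beta(a_1,\ldots,a_n)$ denote
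the genus $0$ Gromov-Witten invariant, summed over the finitely many integral
classes lifting $\beta$. It can be computed from algebraic stable maps to $X$ or
to $Y$, with the same result (\cite{liti}, \cite{siebert}).

\begin{lemm}\label{van} If $GW_\beta(a_1,\ldots,a_n)\neq0$, where $a_1=[pt]$ or
$a_1=[F]$, then $\beta$ is a positive multiple of $[F]$.
\end{lemm}
{\bf Proof.} Compute on $Y$, representing $a_1$ by a point of $F$ or by $F$
itself. Some genus $0$ stable map of class $\beta$ must meet $F$. Its image is a
connected union of rational curves, hence equals $F$ by (\ref{mrc}).
\cqfd

\section{Gromov-Witten invariants of the contractions of $X$}\label{sec2}

We now compute on $X$. Let $M=\overline{M}_{0,0}(X,\beta)$, with universal curve
$p:U\rightarrow M$ and evaluation map $e:U\rightarrow X$, and put
$\mu(a)=p_*e^*a$. Then
$$GW_\beta(a_1,\ldots,a_n)=\int_{[M]^{vir}}\mu(a_1)\cdots\mu(a_n).$$
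The class $[M]^{vir}$ has dimension $-K_X\cdot\beta$. It is the fundamental
cycle wherever $M$ has this dimension, and it is the Euler class of the
obstruction bundle if $M$ is smooth \cite{befa}. We fix a very ample class $h$
on $X$.

\begin{lemm}\label{fib} Let $\pi:X\rightarrow X'$ be as in Proposition
\ref{key}(a). Then $\pi$ contracts a free rational curve $C$ such that
$GW_{[C]}([pt],h^2,\ldots,h^2)>0$.
\end{lemm}
{\bf Proof.} Let $x\in X$ be very general, so that all rational curves through
$x$ are free \cite[II.3.11]{kollarbook}. Among those contracted by $\pi$, choose
$C$ of least degree, and take $\beta=[C]$. All components of a stable map of
class $\beta$ are contracted by $\pi$. If the map passes through $x$, it is
therefore, by minimality, the normalization of a free rational curve. So
$e^{-1}(x)$ is nonempty, smooth and projective, of the expected dimension
$r=-K_X\cdot C-2$, and it maps finitely to the Chow variety of $X$. The class
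$p^*\mu(h^2)$ is the pull-back of the hyperplane class of the Chow variety, hence
is ample on $e^{-1}(x)$. The invariant is the degree of its $r$-th power.
\cqfd

Next we recall Mori's theorem (\cite{mori}, \cite[Theorem 1.32]{km}). Let $V$ be
a smooth projective $3$-fold. If $K_V$ is not nef, the cone of curves of $V$ has
a $K_V$-negative extremal ray. Each such ray defines a {\it Mori contraction}
$\pi:V\rightarrow V'$, which has connected fibers and contracts exactly the
curves whose class lies on the ray. If $\dim V'<3$, then $V'$ is smooth and the
general fiber is Fano. Otherwise the exceptional locus is a prime divisor $E$,
covered by the lines $\ell$ of the nontrivial fibers of $\pi$, and there are four
cases. In the last three, $\pi(E)$ is a point.
\begin{center}
\begin{tabular}{c|l|c|c|c}
 & $E$ & $E\cdot\ell$ & $-K_V\cdot\ell$ & $\dim\{\mbox{lines}\}$\\ \hline
(i) & $\PP^1$-bundle over the curve $\pi(E)$ & $-1$ & $1$ & $1$\\
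(ii) & irreducible quadric in $\PP^3$ & $-1$ & $1$ & $1$\\
(iii) & $\PP^2$ & $-1$ & $2$ & $2$\\
(iv) & $\PP^2$ & $-2$ & $1$ & $2$
\end{tabular}
\end{center}

\begin{lemm}\label{div} Consider a birational Mori contraction of $X$. For
$a\in H^4(X,\QQ)$, let $N(a)=GW_{[\ell]}(a,h^2)$ in case (iii) and
$N(a)=GW_{[\ell]}(a)$ otherwise. Then $N(a)=\lambda\,E\cdot a$ for a constant
$\lambda\neq0$.
\end{lemm}
{\bf Proof.} A stable map of class $[\ell]$ lands in a fiber of $\pi$ and has
degree $1$ there, so the points of $M$ are the lines. We have
$N(a)=a\cdot e_*p^*Z$, where the $1$-cycle $Z$ is $\mu(h^2)\cap[M]^{vir}$ in
case (iii) and $[M]^{vir}$ otherwise. Any complete one-parameter family of lines
sweeps out $E$. It thus suffices to see that $Z$ or $-Z$ is the class of a
nonzero effective cycle.

In cases (i), (ii) and (iii), $M$ has the expected dimension, and $\mu(h^2)$ is
ample as before, so this holds for $Z$. In case (iv), $M$ is the dual plane, with
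its reduced structure since $H^0(\ell,\OO_\ell(-2))=0$, and $U\subset E\times M$
is a divisor of bidegree $(1,1)$. The exact sequence
$$0\rightarrow\OO(-3,-1)\rightarrow\OO(-2,0)\rightarrow e^*N_{E/X}\rightarrow0$$
shows that the obstruction bundle $R^1p_*e^*N_{E/X}$ is $\OO_M(-1)$. Hence $-Z$
is the class of a line of $M$.
\cqfd

{\bf Proof of Proposition \ref{key}.} (a) The curve $C$ of Lemma \ref{fib}
satisfies $D\cdot C=0$, and $[C]$ is a positive multiple of $[F]$ by Lemma
\ref{van}.

(b) Taking $X'$ to be a point in the previous argument, we see that $[F]$ is a
positive multiple of the class of a free curve of $X$. Hence the exceptional
divisor satisfies $E\cdot F\geq0$. If $E\cdot F>0$, then $N([F])\neq0$ by Lemma
\ref{div}, so $[\ell]$ is a positive multiple of $[F]$ by Lemma \ref{van}. This
contradicts $E\cdot\ell<0$.
\cqfd

\section{Proof of the main theorem}\label{sec3}

We suppose that $Y$ is not rationally connected, and keep the notation of
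section \ref{sec1}.

\medskip

{\bf Proof of Theorem \ref{main} when $X$ is Fano.} By the cone theorem and the
base point free theorem \cite[Theorems 3.7 and 3.3]{km}, the cone of curves of
$X$ is spanned by finitely many $K_X$-negative extremal rays, the nef cone is
spanned by finitely many divisors, and every nef divisor has a base point free
multiple. A prime divisor which is not nef is negative on one of these rays. It
then contains all the curves of that ray, and so is the exceptional divisor of
its contraction.

The convex cone of effective divisors of $X$ is therefore spanned by finitely
many divisors, each of them nef or exceptional for a Mori contraction. This cone
contains no line and has nonempty interior, so its extremal rays span
$H^2(X,\mathbb{R})$. Consequently one of the generators, say $D$, spans an
extremal ray and satisfies $D\cdot F\neq0$.

By Proposition \ref{key}(b), $D$ is nef. Since $b_2(X)\geq2$, it lies on the
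boundary of the effective cone, so it is not big. A multiple of $D$ is thus
pulled back by a morphism $X\rightarrow X'$ with connected fibers and
$\dim X'<3$. The general fiber is Fano by adjunction, hence uniruled, and this
contradicts Proposition \ref{key}(a).
\cqfd

{\bf Proof of Theorem \ref{main} when $b_2(X)\leq2$.} As $Y$ is uniruled, $K_Y$
is not nef and there is a Mori contraction $\pi:Y\rightarrow S$. We take for $F$
the fiber of $\phi$ through a very general point $y$.

Suppose that $\pi$ is birational. Its exceptional divisor $E$ is a union of
rational curves $\ell$ and does not contain $F$, so $E\cdot F=0$ by (\ref{mrc}).
Since $H\cdot F=0$ and $b_2(Y)\leq2$, the class of $H$ is a positive multiple of
that of $E$. Then $H\cdot\ell<0$, and $E$ is a fixed component of $|H|$,
contrary to (\ref{H}).

So the fiber of $\pi$ through $y$ is a Fano manifold of positive dimension. Being
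rationally connected, it equals $F$ by (\ref{mrc}). Thus $S$ is a smooth surface
birational to $\Sigma$. It is simply connected, because $Y$ is and $\pi$ has
connected fibers. Moreover $b_2(S)=1$, because $\pi^*$ embeds $H^2(S,\QQ)$ in the
line $F^\perp\subset H^2(Y,\QQ)$. By Yau \cite{yau}, a simply connected smooth
projective surface with $b_2=1$ is isomorphic to $\PP^2$. This is absurd, since
$\Sigma$ is not uniruled.
\cqfd

\begin{rema}\label{noyau}{\rm The last proof can also be finished without Yau's
theorem, by counting sections of a ruled surface. This is a simple genus $0$ case
of \cite[Theorem 2.4]{voisin}, and the estimate on $k$ below also appears in
\cite[proof of Proposition 6.1]{wuzhou}.

Since $F^\perp=\pi^*H^2(S,\QQ)$, the square of any nonzero class of $F^\perp$ is
a positive multiple of $[F]$. Let $g:X\rightarrow X'$ be a Mori contraction, and
$A$ the pull-back of an ample divisor; $A\neq0$ because $b_2(X)=2$. Suppose $g$
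has an exceptional divisor $E$. Then $E\in F^\perp$ by Proposition \ref{key}, so
$E^2$ is a positive multiple of the class of a free curve, and $A\cdot E^2>0$.
But Mori's list gives $A\cdot E^2\leq0$. So $g$ is a fibration, $A\in F^\perp$ by
Proposition \ref{key}, and $A^2\neq0$. Hence $X'$ is a smooth rational surface
with $b_2=1$, that is $X'=\PP^2$, and we take $A=g^*\OO(1)$.

Let $L$ be a general line and $T=g^{-1}(L)$, a blown-up Hirzebruch surface. Every
section $\sigma$ of $T\rightarrow L$ satisfies
$\dim|\sigma|=\max(0,-K_T\cdot\sigma-1)$. As $-K_T=(-K_X-A)_{\mid T}$ is ample
over $L$, there is an integer $m>0$ with $-K_T\cdot\sigma>-m$ for all $\sigma$.
Choose a section $\sigma_0$ with $n:=\dim|\sigma_0|>m$, so that
$-K_X\cdot\sigma_0=n+2$.

Consider a genus $0$ stable map of class $[\sigma_0]$ meeting two given smooth
fibers of $T\rightarrow L$ and $n$ very general complete intersection curves of
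class $h^2$. It projects onto $L$. Its cycle is therefore $\sigma+R\subset T$,
where $\sigma$ is a section, $R$ is vertical and $-K_T\cdot(\sigma+R)=n+1$, and
it contains $n$ very general points of $T$. If $k$ of these are not on $\sigma$,
then $R$ contains $k$ smooth fibers, whence $-K_T\cdot\sigma\leq n+1-2k$. The
choice of $n$ excludes $k=n$. Thus
$$0<n-k\leq\dim|\sigma|=-K_T\cdot\sigma-1\leq n-2k,$$
which gives $k=0$, $\dim|\sigma|=n$ and $R=0$. The maps considered are therefore
finitely many sections, and at least one exists, in $|\sigma_0|$. They are
unobstructed, their normal bundles being extensions of $\OO(1)$ by $\OO(n-1)$.
Hence $GW_{[\sigma_0]}([F],[F],h^2,\ldots,h^2)>0$. Since $A\cdot\sigma_0=1$ and
$A\cdot F=0$, this contradicts Lemma \ref{van}.}
\end{rema}

\end{document}
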